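\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\tw}[1]{\langle #1 \rangle}
\newcommand{\pH}{{}^p\!H}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{\mathrm{sw}}
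\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\soc}{soc}

\title{Unipotent Representations and the Graph of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, uniform proof that the unipotent representations of a split finite group of Lie type are classified by the centers of Lusztig's asymptotic categories. We compute the lowest piece of one complex, the direct image of the constant sheaf along the graph of Frobenius on $B \bs G/B$, and then apply purity and hard Lefschetz. Neither higher categories nor Lusztig's disjointness theorem are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

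\subsection{Motivation}

\subsubsection{} Let $G$ be a split connected reductive group over $\F_q$. The irreducible representations of $G(\F_q)$ that occur in the cohomology of the Deligne--Lusztig varieties $X_w$ are called \textit{unipotent} \cite{DL76}, and the classification of all irreducible representations is built on theirs. In \cite{Lus84}, G. Lusztig sorted them into families indexed by the two-sided cells of the Weyl group, and described each family in terms of a small finite group. His answer has the same form for every $G$, but his proof goes through the Dynkin types one at a time.

\subsubsection{} W. Reeves \cite{Ree26} recently gave a uniform proof of the following version of the classification. Our purpose is to give a simpler one.

\begin{theorem}\label{thm:main}
There is a decomposition
\[\Rep(G(\F_q))^\unip = \bigoplus_c \Rep(G(\F_q))^\unip_c\]
over the two-sided cells $c$, and for each $c$ there are a finite group $A_c$, a gerbe $\cG$ on the adjoint quotient $A_c/A_c$, and an equivalence
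\[\Rep(G(\F_q))^\unip_c \simeq \QCoh_\cG(A_c/A_c).\]
\end{theorem}

The groups $A_c$ and the gerbes are those of \cite{Ree26}. The families are the same as well, and they also agree with the families of \cite{Lus15b}; see \S\ref{sss:comparison}.

\subsection{Overview}

\subsubsection{} Let $\cJ_c$ be Lusztig's asymptotic category and $\cZ(\cJ_c)$ its Drinfeld center. As in \cite{Ree26}, the group $A_c$ comes from a theorem of I. Losev and V. Ostrik about $\cJ_c$ alone. The work lies in relating $\cJ_c$ to $G(\F_q)$, that is, in constructing the families and proving the following.

\begin{theorem}\label{thm:center}
There is an equivalence $\Rep(G(\F_q))^\unip_c \simeq \cZ(\cJ_c)$.
\end{theorem}

\subsubsection{} Let $Y = B \bs G/B$, and let $L_w$ be the simple perverse sheaves on $Y$. Deligne--Lusztig induction is a functor $\ch$ from complexes on $Y$ to complexes of representations. It has a right adjoint $\hc$. The composite $\hc \ch(K)$ is obtained by applying the functor $Z \boxtimes Z' \mapsto Z * K * Z'$ to a single complex $\cF$ on $Y \times Y$, which comes from the graph of Frobenius. One adjunction shows that $\cF$ begins with $\bigoplus_z L_z \boxtimes L_z^\vee$, and the rest of $\cF$ has larger weight.

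This has two consequences. First, $\hc \ch$ respects the order on cells, which produces the families. Second, by purity, the lowest piece of $\hc \ch(y)$ for $y \in \cJ_c$ is $\bigoplus_{z \in c} J_z \odot y \odot J_{z^{-1}}$, where the $J_z$ are the simple objects of $\cJ_c$ and $\odot$ is its product. This is the object underlying the free central object on $y$.

We send a representation $\rho$ to the lowest piece of $\hc(\rho)$. Hard Lefschetz shows that this functor is faithful. An identity valid in any pivotal category shows that it reaches the free central objects, with their half-braidings. A dimension count then finishes the proof.

\subsubsection{Relationship to \cite{Ree26}} Reeves starts from A. Eteve's theorem \cite{Ete24} that unipotent representations form the categorical trace of Frobenius on the Hecke category. He computes this trace using unbounded semiorthogonal decompositions, actions of $\mathbf{A}^1$ on dg categories, motives, a Morita equivalent category of bimodules, and a renormalization of that category. We use none of these, and no statement proved in \cite{Ree26} or \cite{Ete24}. We share with him the principle that weights remove everything except $\cJ_c$, and the final appeal to \cite{LO14}.

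\subsubsection{Relationship to \cite{Lus15b}} Theorem \ref{thm:center} was first proved by Lusztig \cite{Lus15b}, following the analogous results for character sheaves in \cite{BFO12, Lus15a}. His paper is the closest to ours. The two functors, the half-braiding on $\hc(\rho)$, and the plan of using weights to compare $\hc \ch$ with the free central object all come from there, up to Verdier duality.

Lusztig takes the families, the degree bounds, and the dimensions of Hom spaces from the character theory of \cite[3.8, 3.9, 6.17]{Lus84}. He then compares the two sides using a truncated convolution of sheaves on spaces of Frobenius maps, adapting arguments of \cite{Lus15a}. Here the first group of inputs is replaced by Propositions \ref{prop:graph} and \ref{prop:lefschetz}, and the second by Lemma \ref{lem:factor}. Two further ideas are borrowed. Relative hard Lefschetz was applied to $\cJ_c$ in \cite{EW21}, and the Duflo involutions serve as a substitute for the unit of the Hecke category in \cite{MMMTZ} and \cite{Ree26}.

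\subsection{Notation and conventions}

\subsubsection{} The coefficient field is $k = \overline{\mathbf{Q}}_\ell$. We fix a square root of $q$ and write $\tw{n} = [n](n/2)$. Let $F$ be the Frobenius map, so that $G^F = G(\F_q)$. Let $W$ be the Weyl group, $X$ the flag variety, and $\nu = \dim X$. We write $K(b, b')$ for the pullback of a complex $K$ on $X \times X$ along $(b, b')$, and $\int_b$ for the direct image that forgets a variable $b \in X$.

We write $D(-)$ for the bounded constructible derived category of a quotient stack over $\overline{\F}_q$. Our stacks and maps are defined over $\F_q$, and Frobenius acts on the Hom space between two mixed complexes. Mixed structures and Tate twists matter only for Propositions \ref{prop:graph} and \ref{prop:socle}.

Representations are finite-dimensional, and $\QCoh_\cG$ means twisted vector bundles. The categories in Theorems \ref{thm:main} and \ref{thm:center} are then semisimple, and the dg versions of these statements follow by taking derived categories of ind-completions.

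\section{The Hecke category}

\subsubsection{} This section states the known results on which the proof rests and draws two easy consequences from them.
\begin{itemize}
    \item \S\ref{ss:convolution} concerns convolution, duality, and the action of Frobenius.
    \item \S\ref{ss:asymptotic} concerns cells and the category $\cJ_c$.
\end{itemize}

\subsection{Convolution}\label{ss:convolution}

\subsubsection{} Let $Y = G \bs (X \times X) \simeq B \bs G/B$ and $\cH = D(Y)$, with the product
\[(K * L)(b_1, b_3) = \int_{b_2} K(b_1, b_2) \otimes L(b_2, b_3).\]
For $w \in W$ of length $|w|$, let $L_w$ be the intersection complex extending $k\tw{|w|}$ on the corresponding orbit. It is pure of weight $0$, and $L_e$ is the unit. We shift the perverse t-structures on $Y$ and $Y \times Y$ so that their simple objects are the $L_w$ and the $L_z \boxtimes L_{z'}$.

\subsubsection{}\label{sss:duality} Let $\sw$ exchange the two factors of $X \times X$. The category $\cH$ is rigid and pivotal, with
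\[K^\vee = \sw^* R\mathcal{H}om(K, k\tw{2\nu}), \qquad L_w^\vee \simeq L_{w^{-1}}.\]
The evaluation $\ev: K^\vee * K \to L_e$ restricts to the diagonal, pairs the two factors, and applies the trace map $\int_b k\tw{2\nu} \to k$. These facts follow formally from the six operations, because $X$ is smooth and proper; see \cite[\S6]{BZN} and \cite{BD13}.

\subsubsection{}\label{sss:rhl} Let $\cS \subseteq \cH$ be the full subcategory of finite direct sums of shifts of the $L_w$. By \cite[\S\S5.1, 5.3, 5.4]{BBD}, any convolution of the $L_w$ is pure of weight $0$ and lies in $\cS$.

Fix the class $\eta \in H^2_G(X)$ of an ample equivariant line bundle. Cup product with $\eta(b_2)$ under the integral gives a map $\eta_{\mathrm{mid}}: L_x * L_y \to L_x * L_y[2]$. The relative hard Lefschetz theorem \cite[5.4.10]{BBD} says that
\[\eta_{\mathrm{mid}}^i: \pH^{-i}(L_x * L_y) \xrightarrow{\ \sim\ } \pH^i(L_x * L_y) \qquad (i \ge 0).\]

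\begin{lemma}\label{lem:frob}
The monoidal functor $F^*: \cS \to \cS$ is monoidally isomorphic to the identity.
\end{lemma}

\begin{proof}
Let $R = H_G^*(X)$. By Soergel's theorem (see \cite[\S3]{BY13}), the functor $\mathbf{H} = H^*_G(X \times X, -)$ from $\cS$ to graded $R$-bimodules is fully faithful, and cup product makes it monoidal. Pullback along $F$ is a bijection $\mathbf{H}(Z) \to \mathbf{H}(F^*Z)$, natural in $Z$ and compatible with cup product. Since $G$ is split, $F$ acts on $R$ by $q^{n/2}$ in degree $n$. Dividing the bijection by $q^{n/2}$ in degree $n$ therefore gives a natural monoidal isomorphism of bimodules.
\end{proof}

From now on we use this isomorphism to identify $F^*Z$ with $Z$ for $Z \in \cS$.

\subsection{The asymptotic category}\label{ss:asymptotic}

\subsubsection{}\label{sss:cells} Write $v \le w$ if a shift of $L_v$ is a summand of some $L_x * L_w * L_y$. The two-sided cells are the equivalence classes of this preorder. For a cell $c$, let $\cH_{\le c}$ consist of the complexes whose perverse composition factors are $L_w$ with $w \le c$, and define $\cH_{<c}$ likewise. Both are two-sided ideals in $\cH$.

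Let $a$ be the value of Lusztig's $a$-function on $c$. We need two properties of cells \cite[Chapters 13--15; P4, P8, P14]{Lus03}:
\begin{itemize}
    \item $c$ is stable under inversion.
    \item If $u \in c$ and $L_u[j]$ is a summand of $L_x * L_y$, then $|j| \le a$. If $|j| = a$, then $x, y \in c$.
\end{itemize}

\subsubsection{} Fix $c$. For $w \in W$ and $Z \in \cS$ put
\[J_w = L_w\tw{-a}, \qquad Z^\dagger = Z^\vee\tw{-2a},\]
so that $J_w^\dagger \simeq J_{w^{-1}}$. Let $\cQ$ be the Verdier quotient $\cH_{\le c}/\cH_{<c}$. It inherits a bounded t-structure whose heart is the corresponding Serre quotient of perverse sheaves. We shift this t-structure so that the simple objects of its heart $\cA$ are the $J_w$ with $w \in c$, and we write $H^0$ for its cohomology functor.

The category $\cH$ acts on $\cQ$ on both sides. By \S\ref{sss:cells}, for all $z \in W$,
\begin{equation}\label{eq:degrees}
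J_z * \cQ^{\ge 0} \subseteq \cQ^{\ge 0}, \qquad J_z^\vee * \cQ^{\le 0} \subseteq \cQ^{\le 0}, \qquad J_z * \cQ^{\ge 0} \subseteq \cQ^{\ge 1} \text{ if } z \notin c.
\end{equation}
The same holds for convolution on the right. Hence $A \odot A' = H^0(A * A')$ is an associative, left exact product on $\cA$, and
\[H^0(K * K') = H^0(K) \odot H^0(K') \qquad \text{for } K, K' \in \cQ^{\ge 0}.\]

The \textit{asymptotic category} $\cJ_c$ consists of the semisimple objects of $\cA$, with the product $\odot$. We also regard its objects as objects of $\cS$, namely as sums of $J_w$ with $w \in c$. The canonical map $Z \odot Z' \to Z * Z'$ in $\cQ$ then lifts to the inclusion of a summand in $\cS$.\footnote{The product in \cite{Lus97} keeps the highest degree instead of the lowest. The result is equivalent: Verdier duality exchanges one version with the opposite of the other, taking duals trades the opposite category for the reversed product, and $\sw^*$ undoes the reversal.}

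\subsubsection{}\label{sss:J-facts} We use the following known facts.
\begin{enumerate}
    \item[(J1)] $\cJ_c$ is a multi-fusion category. Its unit $\one$ is the sum of the $J_d$ over the Duflo involutions $d \in c$, and both duals of $J_z$ are isomorphic to $J_{z^{-1}}$. See \cite{Lus97}, \cite[\S4.3]{BFO09}, \cite[Theorem 5.2]{EW21}.
    \item[(J2)] As for any multi-fusion category, the center $\cZ(\cJ_c)$ is semisimple \cite[Theorem 2.15]{ENO05}, and the forgetful functor $\cZ(\cJ_c) \to \cJ_c$ has a left adjoint $I$ \cite{DS07}. The object underlying $I(y)$ is $\bigoplus_{z \in c} J_z \odot y \odot J_z^\dagger$.
    \item[(J3)] There are a finite group $A_c$ and a class $\omega \in H^3(A_c; k^\times)$ such that $\cJ_c$ is Morita equivalent to the category $\Vect_{A_c, \omega}$ of $A_c$-graded vector spaces with associator $\omega$. This is the consequence of \cite[Theorem 5.1]{LO14} that is used to define $A_c$ in \cite[\S1.2]{Ree26}. We need it only in \S\ref{ss:main}.
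\end{enumerate}

\begin{lemma}\label{lem:soc}
For $Z \in \cJ_c$ and $A \in \cA$, we have $\soc(Z \odot A) = Z \odot \soc A$ and $\soc(A \odot Z) = (\soc A) \odot Z$.
\end{lemma}

\begin{proof}
For $M \in \cJ_c$, adjunction and \eqref{eq:degrees} give
\[\Hom_\cA(M, Z \odot A) = \Hom_\cQ(Z^\vee * M, A) = \Hom_\cA(H^0(Z^\vee * M), A).\]
The object $H^0(Z^\vee * M)$ is semisimple, so these groups do not change when $A$ is replaced by $\soc A$. The semisimple subobject $Z \odot \soc A$ of $Z \odot A$ is therefore the socle. The other side is symmetric.
\end{proof}

\section{Deligne--Lusztig induction and its adjoint}

\subsubsection{} We now compute $\hc \ch$. Cells play no role in this section.
\begin{itemize}
    \item \S\ref{ss:rotation} defines the two functors and the half-braiding on the image of $\hc$.
    \item \S\ref{ss:graph} expresses $\hc \ch$ through the graph of Frobenius.
\end{itemize}

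\subsection{Rotation}\label{ss:rotation}

\subsubsection{}\label{sss:ch} Consider the maps
\[Y \xleftarrow{\ \gamma\ } G^F \bs X \xrightarrow{\ p\ } BG^F, \qquad \gamma(b) = (b, Fb).\]
The map $\gamma$ is representable, and it is smooth by Lang's theorem. Define
\[\ch(K) = p_*\gamma^*K = \int_b K(b, Fb), \qquad \hc(E) = \gamma_*p^!E = \gamma_*p^*E\tw{2\nu}.\]
Then $\ch: \cH \to D^b(\Rep G^F)$ is left adjoint to $\hc$.

The complex $\ch(L_w)$ is the intersection cohomology of the projective variety $\overline{X}_w$, centered in degree $0$. It is pure of weight $0$. By hard Lefschetz, $H^{-i}\ch(L_w) \simeq H^i\ch(L_w)$ as representations of $G^F$.

An irreducible representation is unipotent if and only if it occurs in some $H^i_c(X_w)$ \cite[6.2, 7.7, 7.8]{DL76}. Equivalently, it occurs in some $\ch(L_w)$, since the $L_w$ and the extensions by zero of the constant sheaves on orbits each generate $\cH$.

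\subsubsection{} Let $K \in \cH$ and $Z \in \cS$. Since $F$ is a universal homeomorphism of $X$, the substitution $b_2 = Fb_0$ gives an isomorphism
\[\int_{b_1, b_2} K(b_1, b_2) \otimes Z(b_2, Fb_1) \xrightarrow{\ \sim\ } \int_{b_0, b_1} (F^*Z)(b_0, b_1) \otimes K(b_1, Fb_0).\]
By Lemma \ref{lem:frob}, this is an isomorphism
\[\sigma_{K, Z}: \ch(K * Z) \xrightarrow{\ \sim\ } \ch(Z * K),\]
natural in $K$ and $Z$. We have $\sigma_{K, Z * Z'} = \sigma_{Z' * K, Z} \circ \sigma_{K * Z, Z'}$, because both sides make the same two substitutions.

\subsubsection{} Let $P = \hc(E)$ for a complex $E$ of representations. The isomorphisms
\begin{align*}
\Hom(K, Z * P) &= \Hom(\ch(Z^\vee * K), E) \\
&\xrightarrow{\ \sigma\ } \Hom(\ch(K * Z^\vee), E) = \Hom(K, P * Z)
\end{align*}
define an isomorphism $\beta_Z: Z * P \to P * Z$, natural in $Z \in \cS$ and in $E$. The identity for $\sigma$ becomes
\begin{equation}\label{eq:mult}
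\beta_{Z * Z'} = (\beta_Z * Z') \circ (Z * \beta_{Z'}).
\end{equation}

Now let $P = \hc\ch(K)$, and let $\iota: K \to P$ be the unit of adjunction. Put
\[\lambda_Z = \beta_Z \circ (Z * \iota): Z * K \to P * Z,\]
and let
\[\kappa_Z: Z * K * Z^\vee \to P\]
be the map that corresponds to $\lambda_Z$ by duality. By the definition of $\beta_Z$, the map $\kappa_Z$ is adjoint to
\begin{equation}\label{eq:kappa}
\ch(Z * K * Z^\vee) \xrightarrow{\ \sigma\ } \ch(Z^\vee * Z * K) \xrightarrow{\ \ev\ } \ch(K).
\end{equation}

\begin{lemma}\label{lem:factor}
Let $Z, C \in \cS$, and let $n: C^\vee \to Z^\vee * Z$ be any morphism. Then there is a morphism $i: Z \to Z * C$ making the following diagram commute:
\[
\begin{tikzcd}[column sep=large]
Z * K * C^\vee \arrow[r, "Z * K * n"] \arrow[d, "i * K * C^\vee"'] & Z * K * Z^\vee * Z \arrow[r, "\kappa_Z * Z"] & P * Z \\
Z * C * K * C^\vee \arrow[rr, "Z * \kappa_C"'] & & Z * P \arrow[u, "\beta_Z"']
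\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Let $m$ and $i$ correspond to $n$ under the dualities
\[\Hom(C^\vee, Z^\vee * Z) = \Hom(Z * C^\vee, Z) = \Hom(Z, Z * C).\]
By \eqref{eq:mult} and the naturality of $\lambda$,
\[(\beta_Z * C) \circ (Z * \lambda_C) \circ (i * K) = \lambda_{Z * C} \circ (i * K) = (P * i) \circ \lambda_Z.\]
Apply the duality $\Hom(Z * K, P * Z * C) = \Hom(Z * K * C^\vee, P * Z)$. The left side becomes the lower path in the diagram. The right side becomes $(P * m) \circ (\lambda_Z * C^\vee)$. This is the upper path, because $\lambda_Z$ is $\kappa_Z * Z$ precomposed with the coevaluation $L_e \to Z^\vee * Z$, and $n$ is $Z^\vee * m$ precomposed with the same coevaluation.
\end{proof}

\subsection{The graph of Frobenius}\label{ss:graph}

\subsubsection{} Consider the representable map
\[\Gamma = (\id, \sw \circ F): Y \to Y \times Y,\]
and put $\cF = \Gamma_* k\tw{2\nu}$. For $Z, Z' \in \cH$, adjunction gives
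\begin{equation}\label{eq:hom-graph}
\Hom(Z \boxtimes Z', \cF) = \Hom(Z \otimes \sw^*F^*Z', k\tw{2\nu}) = \Hom(Z, (F^*Z')^\vee).
\end{equation}
For $Z \in \cS$, the pairing of $Z$ with its dual thus defines a map $e_Z: Z \boxtimes Z^\vee \to \cF$.

\begin{proposition}\label{prop:graph}
The complex $\cF$ lies in perverse degrees $\ge 0$, and the maps $e_{L_z}$ identify $\bigoplus_{z \in W} L_z \boxtimes L_z^\vee$ with the socle $\cF_0$ of $\pH^0(\cF)$. The cone $\cF'$ of $\cF_0 \to \cF$ is an iterated extension of mixed complexes
\[(L_z \boxtimes L_{z'}) \otimes \Lambda[-i],\]
where $i \ge 0$ and $\Lambda$ is a one-dimensional Frobenius module of weight $> 0$.
\end{proposition}

\begin{proof}
By \eqref{eq:hom-graph}, $\Hom(L_z \boxtimes L_{z'}, \cF[j]) = \Hom(L_z, L_{z'}^\vee[j])$. This vanishes for $j < 0$. For $j = 0$ it is one-dimensional if $z' = z^{-1}$, and zero otherwise. The first sentence follows. The socle is stable under Frobenius, so $\cF'$ is a mixed complex.

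The complex $k\tw{2\nu}$ is pure of weight $0$ and $\Gamma_*$ does not lower weights, so $\pH^i(\cF)$ has weights $\ge i$ \cite[5.1.14, 5.4.1]{BBD}. The weight $0$ part of $\pH^0(\cF)$ is then a subobject, and it is geometrically semisimple \cite[5.3.5, 5.3.8]{BBD}. It therefore lies in $\cF_0$. So every composition factor of every $\pH^i(\cF')$ has positive weight.
\end{proof}

\subsubsection{} For $K \in \cH$, define a triangulated functor $M_K: D(Y \times Y) \to \cH$ by
\[M_K(\cN)(b_1, b_4) = \int_{b_2, b_3} \cN(b_1, b_2; b_3, b_4) \otimes K(b_2, b_3).\]
Thus $M_K(Z \boxtimes Z') = Z * K * Z'$.

\begin{proposition}\label{prop:formula}
There is an isomorphism $M_K(\cF) \simeq \hc\ch(K)$, compatible with mixed structures, under which $M_K(e_Z) = \kappa_Z$ for $Z \in \cS$.
\end{proposition}

\begin{proof}
Let $p_{ij}: G \bs X^4 \to Y$ be the projections, and consider the square
\[
\begin{tikzcd}[column sep=large]
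G^F \bs X^2 \arrow[r, "\varphi"] \arrow[d] & G \bs X^4 \arrow[d, "{\pi = (p_{12}, p_{34}, p_{23})}"] \\
Y \times Y \arrow[r, "\Gamma \times \id"'] & Y \times Y \times Y
\end{tikzcd}
\]
where $\varphi(b_1, b_2) = (b_1, b_2, Fb_2, Fb_1)$. The square is Cartesian. Indeed, $(p_{12}, p_{34})$ is a base change of the diagonal of $BG$, the map $\Gamma$ lies over $(\id, F): BG \to BG \times BG$, and the fiber product of these two maps from $BG$ is $BG^F$ by Lang's theorem. The map $\pi$ is smooth, being a base change of the diagonal of $BB \times BB$.

We have $p_{14}\varphi = \gamma\,\pr_1$ and $p_{23}\varphi = \gamma\,\pr_2$. The K\"unneth formula and smooth base change give $\pi^*(\cF \boxtimes K) = \varphi_*\pr_2^*\gamma^*K\tw{2\nu}$. Hence
\[M_K(\cF) = p_{14*}\pi^*(\cF \boxtimes K) = \gamma_*\pr_{1*}\pr_2^*\gamma^*K\tw{2\nu} = \gamma_*p^*p_*\gamma^*K\tw{2\nu} = \hc\ch(K).\]

Under this isomorphism, $M_K(e_Z)$ is adjoint to a map
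\[\int_{b_1, b_2, b_3} Z(b_1, b_2) \otimes K(b_2, b_3) \otimes Z^\vee(b_3, Fb_1) \longrightarrow \int_{b_2} K(b_2, Fb_2).\]
The base change map is restriction along $\varphi$, and the counit $p_*p^! \to \id$ is the trace map. So this map restricts to the locus $b_3 = Fb_2$, pairs $Z(b_1, b_2)$ with $Z^\vee(Fb_2, Fb_1)$, and applies the trace map in $b_1$. By \S\ref{sss:duality}, the map \eqref{eq:kappa} substitutes $b_3 = Fb_0$, restricts to $b_0 = b_2$, and then applies the same pairing and the same trace map. The two maps therefore agree.
\end{proof}

\section{Analysis of the families}

\subsubsection{} We next combine the formula for $\hc\ch$ with the theory of cells.
\begin{itemize}
    \item \S\ref{ss:families} assigns a cell to each irreducible unipotent representation.
    \item \S\ref{ss:lowest} finds the lowest piece of $\hc\ch(y)$ for $y \in \cJ_c$.
    \item \S\ref{ss:lefschetz} finds the extreme degrees in which a representation occurs.
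\end{itemize}

\subsection{The cell of a representation}\label{ss:families}

\begin{proposition}\label{prop:families}
Let $\rho$ be an irreducible unipotent representation. There is a unique cell $c$ such that $\rho$ occurs in $\ch(L_x)$ for some $x \in c$, and $c \le w$ whenever $\rho$ occurs in $\ch(L_w)$. Moreover, $\hc(\rho) \in \cH_{\le c}$, and $\Hom(K, \hc(\rho)) = 0$ for all $K \in \cH_{<c}$.
\end{proposition}

\begin{proof}
Suppose that $\rho$ occurs in $\ch(L_w)$. Then $\hc(\rho)$ is nonzero by adjunction, and it is a summand of a shift of $\hc\ch(L_w)$. By Proposition \ref{prop:formula}, the latter is an iterated extension of shifts of objects $L_z * L_w * L_{z'}$. So every perverse composition factor $L_u$ of $\hc(\rho)$ has $u \le w$.

Let $L_x$ be a simple subobject of the lowest nonzero perverse cohomology of $\hc(\rho)$. Then $x \le w$ for every $w$ as above. Also $\Hom(L_x, \hc(\rho)[j]) \ne 0$ for some $j$, so $\rho$ occurs in $\ch(L_x)$. The cell $c$ of $x$ has the required property, and uniqueness is clear. Taking $w = x$ above gives $\hc(\rho) \in \cH_{\le c}$. The last assertion holds by adjunction, since $\rho$ does not occur in $\ch(L_u)$ for $u < c$.
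\end{proof}

\subsubsection{} Let $\Rep_c = \Rep(G(\F_q))^\unip_c$ consist of the sums of irreducible representations with cell $c$. Then
\begin{equation}\label{eq:decomp}
\Rep(G(\F_q))^\unip = \bigoplus_c \Rep_c.
\end{equation}
Write $E_c$ for the component in $\Rep_c$ of a complex $E$ of unipotent representations.

Fix $c$ from now on. Suppose that all constituents of $E$ have cell $\le c$, as is the case for $E = \ch(y)$ with $y \in \cJ_c$. By Proposition \ref{prop:families}, $\hc(E)$ is the sum of an object of $\cH_{<c}$ and the object $\hc(E_c) \in \cH_{\le c}$, which is right orthogonal to $\cH_{<c}$. Therefore
\begin{equation}\label{eq:adj}
\Hom_\cQ(K, \hc(E)) = \Hom_{G^F}(\ch(K), E_c) \qquad \text{for } K \in \cH_{\le c}.
\end{equation}

\subsection{The lowest piece}\label{ss:lowest}

\subsubsection{} For $y = J_w$ with $w \in c$, put $P_y = \hc\ch(y)\tw{-2a}$. Shifting $\kappa_Z$ by $-2a$ gives maps $Z * y * Z^\dagger \to P_y$. For $Z \in \cJ_c$ we denote the induced map on $H^0$ by
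\[\bar\kappa_Z: Z \odot y \odot Z^\dagger \to H^0(P_y).\]

\begin{proposition}\label{prop:socle}
The object $P_y$ lies in $\cQ^{\ge 0}$, and the maps $\bar\kappa_{J_z}$ give an isomorphism
\[\bigoplus_{z \in c} J_z \odot y \odot J_z^\dagger \xrightarrow{\ \sim\ } \soc H^0(P_y).\]
\end{proposition}

\begin{proof}
Apply $M_y(-)\tw{-2a}$ to the triangle $\cF_0 \to \cF \to \cF'$. We have $J_z \boxtimes J_z^\vee \simeq L_z \boxtimes L_z^\vee$, and $e_{J_z}$ spans the same line in \eqref{eq:hom-graph} as $e_{L_z}$. So Propositions \ref{prop:graph} and \ref{prop:formula} give a triangle
\[\bigoplus_{z \in W} J_z * y * J_z^\dagger \longrightarrow P_y \longrightarrow P'\]
whose first map is given by the $\kappa_{J_z}$. The second map is a map of mixed complexes, and $P'$ is an iterated extension of complexes
\begin{equation}\label{eq:pieces}
(J_z * y * J_{z'}) \otimes \Lambda[-i], \qquad i \ge 0, \quad \Lambda \text{ of weight} > 0.
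\end{equation}
By \eqref{eq:degrees}, all three terms of the triangle lie in $\cQ^{\ge 0}$, and the summands with $z \notin c$ lie in $\cQ^{\ge 1}$. We obtain an exact sequence in $\cA$:
\[0 \to \bigoplus_{z \in c} J_z \odot y \odot J_z^\dagger \to H^0(P_y) \to H^0(P').\]
Its first term is semisimple. It remains to show that for each $x \in c$ the Frobenius-equivariant map
\[\Hom_\cQ(J_x, P_y) \to \Hom_\cQ(J_x, P')\]
is zero. By \eqref{eq:adj}, the source is $\Hom_{G^F}(\ch(J_x), \ch(y)_c\tw{-2a})$. This has weight $0$, since $\ch(J_x)$ and $\ch(y)$ are pure of weight $0$. The target has weights $> 0$. Indeed, the terms \eqref{eq:pieces} with $i > 0$ receive no maps from $J_x$. A term with $i = 0$ contributes at most $\Lambda$ tensored with the multiplicity space of $J_x$ in $H^0(J_z * y * J_{z'})$, and this multiplicity space has weight $0$ by purity.
\end{proof}

\subsection{Hard Lefschetz}\label{ss:lefschetz}

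\begin{proposition}\label{prop:lefschetz}
Let $\rho \in \Rep_c$ be irreducible.
\begin{enumerate}
    \item If $x \in c$ and $\rho$ occurs in $H^i\ch(L_x)$, then $|i| \le a$.
    \item For some $x \in c$, the representation $\rho$ occurs in $H^{-a}\ch(L_x) \simeq H^a\ch(L_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \S\ref{sss:ch}, $\rho$ occurs in both degrees $i$ and $-i$. Using \eqref{eq:adj},
\[0 \ne \Hom_{G^F}(\ch(L_x), \ch(L_x)_c[-2|i|]) = \Hom_\cQ(J_x, P_{J_x}[2a - 2|i|]).\]
Since $P_{J_x} \in \cQ^{\ge 0}$, this forces $|i| \le a$.

(2) Cup product with $\eta(b)$ on $\int_b K(b, Fb)$ is a natural transformation $\eta: \ch \to \ch[2]$. Suppose that (2) fails. Since $\eta^a$ raises degrees by $2a$, part (1) shows that it kills the $\rho$-isotypic part of $\ch(L_x)$ for all $x \in c$. For $x < c$ that part is zero. So $\eta^a$ kills the $\rho$-isotypic part of $\ch(K)$ for every $K \in \cS \cap \cH_{\le c}$.

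Choose $x \in c$ such that $\rho$ occurs in $\ch(L_x)$. By (J1) there is $d \in c$ such that $J_x$ is a summand of $J_x \odot J_d$, that is, $L_x$ is a summand of $\pH^{-a}(L_x * L_d)$. The isomorphism
\[\sigma: \ch(L_x * L_d) \to \ch(L_d * L_x)\]
substitutes $Fb_0$ for the middle variable, so it carries $\ch(\eta_{\mathrm{mid}})$ to $q\eta$. Hence $\ch(\eta_{\mathrm{mid}}^a)$ kills the $\rho$-isotypic part of $\ch(L_x * L_d)$.

On the other hand, $L_x * L_d$ is a semisimple complex and $\eta^a_{\mathrm{mid}}$ maps its $\pH^{-a}$ isomorphically to its $\pH^a$ (\S\ref{sss:rhl}). So the identity of $L_x[a]$ factors as
\[L_x[a] \to L_x * L_d \xrightarrow{\ \eta_{\mathrm{mid}}^a\ } L_x * L_d[2a] \to L_x[a].\]
Applying $\ch$ shows that $\rho$ does not occur in $\ch(L_x)$, a contradiction.
\end{proof}

\subsubsection{Example} For $G = SL_2$ the cells are $\{s\} < \{e\}$, with $a = 1$ and $a = 0$. The complex $\ch(L_s) = H^*(\mathbf{P}^1)[1]$ is the trivial representation in degrees $-1$ and $1$, and $\eta$ joins the two copies. The complex $\ch(L_e)$ is the sum of the trivial and Steinberg representations, in degree $0$. So the trivial representation has cell $\{s\}$, and the Steinberg representation has cell $\{e\}$.

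\section{Unipotent representations}

\subsubsection{} We can now assemble the equivalence.
\begin{itemize}
    \item \S\ref{ss:functor} constructs a faithful functor $V: \Rep_c \to \cZ(\cJ_c)$ and shows that its image contains the objects $I(y)$.
    \item \S\ref{ss:main} deduces the two theorems of the introduction.
\end{itemize}

\subsection{A functor to the center}\label{ss:functor}

\subsubsection{} Let $\rho \in \Rep_c$ and $x \in c$. By Proposition \ref{prop:lefschetz}(1), $\ch(J_x)_c$ lies in degrees $0, \ldots, 2a$. By \eqref{eq:adj},
\[\Hom_\cQ(J_x, \hc(\rho)[j - 2a]) = \Hom_{G^F}(H^{2a - j}\ch(J_x), \rho),\]
and this vanishes for $j < 0$. Hence $\hc(\rho)[-2a] \in \cQ^{\ge 0}$. Define
\[V(\rho) = \soc H^0(\hc(\rho)[-2a]) \in \cJ_c,\]
so that
\begin{equation}\label{eq:V}
\Hom_{\cJ_c}(J_x, V(\rho)) = \Hom_{G^F}(H^{2a}\ch(J_x), \rho).
\end{equation}

For $Z \in \cJ_c$, apply $H^0$ to $\beta_Z[-2a]$ and take socles. By Lemma \ref{lem:soc} this gives an isomorphism
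\[\bar\beta_Z: Z \odot V(\rho) \xrightarrow{\ \sim\ } V(\rho) \odot Z.\]
It is a half-braiding, by \eqref{eq:mult} and the naturality of $\beta$ with respect to $Z \odot Z' \to Z * Z'$. We obtain a $k$-linear functor
\[V: \Rep_c \to \cZ(\cJ_c).\]
By \eqref{eq:V} and Proposition \ref{prop:lefschetz}(2), $V$ kills no irreducible representation. Since $\Rep_c$ is semisimple, $V$ is faithful.

\subsubsection{} For a simple object $y$ of $\cJ_c$, put $t(y) = H^0\ch(y)_c \in \Rep_c$. The complex $\ch(y)_c$ is the sum of $t(y)$ and terms of positive degree, and the latter contribute only to $\cQ^{\ge 1}$ in $P_y$. Therefore
\[V(t(y)) = \soc H^0(P_y),\]
and $\bar\beta$ is induced by the maps $\beta_Z$ for $\hc\ch(y)$.

\begin{proposition}\label{prop:free}
There is an isomorphism $V(t(y)) \simeq I(y)$ in $\cZ(\cJ_c)$.
\end{proposition}

\begin{proof}
Write $U = V(t(y))$ and $C = \one$. Since $C \odot y \odot C^\dagger \simeq y$, we may view $\bar\kappa_C$ as a map $y \to U$ in $\cJ_c$. It extends to a map $I(y) \to U$ in $\cZ(\cJ_c)$; let $U'$ be the image. By (J2) and Proposition \ref{prop:socle}, $I(y)$ and $U$ have the same length in $\cJ_c$. So it suffices to show that $U' = U$. By Proposition \ref{prop:socle} again, it suffices to show that $\bar\kappa_Z$ lands in $U'$ for each $Z = J_z$ with $z \in c$.

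By (J1), we can choose a coevaluation $\bar n: C^\dagger \simeq \one \to Z^\dagger \odot Z$ exhibiting $Z^\dagger$ as dual to $Z$ in $\cJ_c$. Lift it to a map $C^\dagger \to Z^\dagger * Z$ in $\cS$, and shift by $2a$ to get $n: C^\vee \to Z^\vee * Z$. Take the diagram of Lemma \ref{lem:factor} for this $n$ and $K = y$, and shift it by $-2a$. All of its terms now lie in $\cQ^{\ge 0}$. Applying $H^0$, we find that
\[(\bar\kappa_Z \odot Z) \circ (Z \odot y \odot \bar n): Z \odot y \to U \odot Z\]
factors through $\bar\beta_Z \circ (Z \odot \bar\kappa_C)$. It therefore lands in $\bar\beta_Z(Z \odot U')$, which equals $U' \odot Z$ because $U'$ is a central subobject. Under the duality
\[\Hom(Z \odot y, (U/U') \odot Z) = \Hom(Z \odot y \odot Z^\dagger, U/U')\]
defined by $\bar n$, this says that $\bar\kappa_Z$ lands in $U'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:center} and \ref{thm:main}}\label{ss:main}

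\begin{proof}[Proof of Theorem \ref{thm:center}]
Let $x$ and $y$ be simple objects of $\cJ_c$. Proposition \ref{prop:free}, \eqref{eq:V}, and hard Lefschetz give
\begin{align*}
\Hom_{\cZ(\cJ_c)}(V(t(x)), V(t(y))) &\simeq \Hom_{\cJ_c}(x, V(t(y))) \\
&= \Hom_{G^F}(H^{2a}\ch(x), t(y)) \simeq \Hom_{G^F}(t(x), t(y)).
\end{align*}
Since $V$ is faithful, comparing dimensions shows that it is bijective on $\Hom(t(x), t(y))$. By Proposition \ref{prop:lefschetz}(2), every irreducible object of $\Rep_c$ is a summand of some $t(x)$. So $V$ is fully faithful.

Every simple object of $\cZ(\cJ_c)$ receives a nonzero map from some $I(y) \simeq V(t(y))$, and is a summand of it by (J2). A fully faithful functor from a semisimple category has image closed under summands, so $V$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The decomposition is \eqref{eq:decomp}. Morita equivalent multi-fusion categories have equivalent centers \cite[\S7.16]{EGNO}. So Theorem \ref{thm:center} and (J3) give
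\[\Rep_c \simeq \cZ(\cJ_c) \simeq \cZ(\Vect_{A_c, \omega}).\]
By \cite{Wil08}, the last category is $\QCoh_\cG(A_c/A_c)$, where $\cG$ is the gerbe obtained by transgressing $\omega$.
\end{proof}

\subsubsection{}\label{sss:comparison} We close by comparing our families with the earlier ones; the proofs above do not depend on this. The property in Proposition \ref{prop:families} is the property \cite[1.3(b)]{Lus15b} of the cell that Lusztig attaches to $\rho$. So our families are those of \cite{Lus15b}, which differ from those of \cite{Lus84} by multiplication of cells by the longest element.

Reeves works with unbounded ind-constructible complexes. He takes the subcategory of representations generated by $\ch(K)$ for all $K$ whose perverse cohomology involves only $L_w$ with $w \le c$. His family is the complement in it of the analogous subcategory for $w < c$. The functor $\ch$ has bounded amplitude and commutes with colimits, so only the constituents of these $\ch(L_w)$ occur. By Proposition \ref{prop:families}, they are the representations with cell $\le c$ and $< c$ respectively, so his family is $\Rep_c$. This confirms the expectation in \cite[\S1.2]{Ree26} that his families agree with Lusztig's. Finally, $\cJ_c$ is pivotal \cite[Theorem 5.2]{EW21}, so its center and its categorical trace coincide. Theorem \ref{thm:center} thus also gives the equivalence $\Rep_c \simeq HH(\sJ_c; \id)$ in the form stated in \cite{Ree26}, where $\sJ_c$ denotes the dg version of $\cJ_c$.

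\end{document}
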